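# Non-factorizable corrections to W-pair production at two loops and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract**

The electroweak non-factorizable corrections to $e^+e^-\to WW\to4f$ are calculated completely at two loops in the double-pole approximation, including loops of massless fermions. Their photonic part is summed to all orders into a one-dimensional integral. Real radiation is added to obtain the all-order distortion of the W line shape. Initial–final interference cancels in this distortion for any number of photons, but reappears at $\mathcal O(\alpha^2)$ through light fermions.

## 1 W-pair production beyond one loop

Future $e^+e^-$ colliders aim at measuring W-pair production to about $10^{-4}$ [1], far beyond the accuracy of the LEP2 predictions. Those were based on the $\mathcal O(\alpha)$ corrections in the *double-pole approximation* (DPA), as implemented in RacoonWW [2] and in other variants [3]. The DPA separates *factorizable* corrections to on-shell production and decay from *non-factorizable* corrections, in which photons of energy $\lesssim\Gamma_W$ link these stages [4–6]. Since then, the full one-loop corrections to $e^+e^-\to4f$ [7] and the Coulomb-enhanced higher orders near threshold [8] have become available. Above threshold, the next step is the DPA at $\mathcal O(\alpha^2)$.

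Only partial results exist for non-factorizable corrections beyond one loop. They cancel upon integration over both invariant masses [9]. Chapovsky et al. [10] wrote them as multi-loop integrals and estimated their high-energy behaviour, without evaluating them. Jadach et al. [1] formulated an exponentiation scheme for Monte Carlo use. Melnikov and Yakovlev [4] summed the Coulomb phase for one resonance and a stable spectator.

The closest work is that of Ahmadova, Buonocore, Grazzini and Savoini [11], who calculated the two-loop virtual corrections for a *single* resonance and proposed an all-order extension. Their photonic result is an iteration of the one-loop term. They point out that this is special to one resonance, and leave several resonances for future work.

Here we solve the problem for two charged resonances. The main results are the all-order photonic amplitude (18), the complete two-loop amplitude (19), and the line shape (23), (27)–(29). The method combines abelian exponentiation [12], Wilson lines in position space [13] and the influence functional [14]. The use of proper times and retarded fields was introduced for individual one-loop graphs in Ref. [4].

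Like any DPA result, ours applies only several widths above threshold. Fermions are either massless or decoupled, and gluons are not included. We do not calculate the factorizable two-loop corrections, which a full $\mathcal O(\alpha^2)$ prediction also requires.

## 2 Radiative corrections in proper time

The bosons $W_j$ ($j=1,2$) have pole mass $M$, and their decay fermions have total momentum $P_j$. We define
$$K_j=P_j^2-M^2+iM\Gamma_W,\qquad \kappa_j=K_j/(2M).$$
All other quantities are taken on shell. The W four-velocities are $v_j$, and with $\beta=\sqrt{1-4M^2/s}$ we set
$$\xi=\frac{1-\beta}{1+\beta},\qquad c=\frac{1+\beta^2}{2\beta},\qquad 2v_1\cdot v_2=\xi+\frac1\xi .$$

The index $i$ labels the incoming $e^\pm$, with momenta $p_i$. The indices $f$ and $g$ label the decay products of $W_1$ and $W_2$, with momenta $k_f$ and $k_g$. Each $Q$ is the actual charge of the particle or antiparticle. The fraction of the parent charge carried by $f$ is $w_f$, so that $\sum_fw_f=\sum_gw_g=1$. We assume generic angles, so that $v_1,v_2,k_f,k_g$ are linearly independent. Quantities written for $j=1$ follow for $j=2$ from $1\leftrightarrow2$, $f\leftrightarrow g$.

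Our input is the hard–soft factorization of resonant amplitudes [10,15]. At leading power in $\Gamma_W/M$ and in $4-2\epsilon$ dimensions, it reads
$$\mathcal M=\frac{S(K_1,K_2)}{K_1K_2}\sum_{\rm pol}\mathcal M^{ee\to WW}\mathcal M^{W_1\to2f}\mathcal M^{W_2\to2f}.\tag{1}$$
The on-shell amplitudes contain all factorizable corrections. The non-factorizable factor $S$ is the sum of all graphs in which photons couple eikonally to the external fermions and to W bosons with propagators $1/(\kappa_j+v_j\cdot q)$. The photons interact with each other only through light-fermion loops.

*Exponentiation* takes place at fixed W lifetimes. We write each W propagator as $-i\int_0^\infty dt\,e^{i(\kappa_j+v_j\cdot q)t}$ and call the sum of the parameters on one line $\tau_j$. After summing over the orderings of the photons, each emission point runs independently over $[0,\tau_j]$. A photon attached to a decay product flows through all propagators of the parent and acquires the phase $e^{iq\cdot v_j\tau_j}$. Therefore
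$$S=-\kappa_1\kappa_2\int_0^\infty\! d\tau_1d\tau_2\;e^{i\kappa_1\tau_1+i\kappa_2\tau_2+E(\tau_1,\tau_2)},\qquad e^{E}=\langle0|\,T e^{-ie\int J\cdot A}|0\rangle.\tag{2}$$
The conserved classical current $J$ consists of the $e^\pm$ rays ending at the origin, the W segments from the origin to $x_j=\tau_jv_j$, and the fermion rays starting at $x_j$.

The exponent $E$ is a sum of connected photon correlators. The odd ones vanish by Furry's theorem, and the four-point correlator first contributes at $\mathcal O(\alpha^4)$. For the two-point correlator we expand the bare vacuum polarization as
$$[1+\Pi(q^2)]^{-1}=\sum_{n\ge0}d_n(-q^2-i0)^{-n\epsilon},\qquad d_0=1,\quad d_n=\mathcal O(\alpha_0^n).$$
The Fourier transform of each power gives
$$E=\frac{\alpha_0}{\pi}\,\pi^\epsilon\sum_{n\ge0}d_n\,\frac{\Gamma(1-(n+1)\epsilon)}{4^{n\epsilon}\,\Gamma(1+n\epsilon)}\,F\big((n+1)\epsilon\big)+\mathcal O(\alpha^4),\tag{3}$$
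$$F(\eta)=\frac12\int_{x,x'}J(x)\cdot J(x')\,[-(x-x')^2+i0]^{\eta-1}.\tag{4}$$
Without fermion loops the term $n=0$ is exact. With them, $F(\eta)$ and the two-loop vacuum polarization determine $S$ through three loops.

*The function $F$* is a charge-weighted sum, over pairs of world lines, of
$$G=\int\!\!\int dx\cdot dx'\,[-(x-x')^2+i0]^{\eta-1}.$$
As in Ref. [5], we call the lines initial (i), intermediate (m) and final (f), with a prime if they belong to different W bosons. We abbreviate
$$\ell_j=2\ln\tau_j+i\pi,\qquad y=y_1=\frac1{y_2}=\frac{\tau_2}{\tau_1},\qquad u_f=\frac{k_f\cdot v_1}{k_f\cdot v_2}\in(\xi,1/\xi),$$
$$r_{if}=\frac{p_i\cdot k_f}{2(p_i\cdot v_1)(k_f\cdot v_1)},\qquad r_{fg}=\frac{k_f\cdot k_g}{2(k_f\cdot v_2)(k_g\cdot v_1)},$$
$$Z(\tau_1,\tau_2)=-(x_1-x_2)^2+i0=(\tau_2-\xi\tau_1)(\tau_1/\xi-\tau_2)+i0 .$$

Integrals along lightlike rays are done first, for ${\rm Re}\,\eta<0$, and then continued analytically. Two formulae suffice:
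$$\int_0^\infty\! dt\,(Z+tX)^{\eta-1}=-\frac{Z^\eta}{\eta X},\qquad \int_0^\infty\! dt\,dt'\,(Z+tX+t'Y+tt'C)^{\eta-1}=-\frac{Z^\eta}{\eta C}H(L).\tag{5}$$
The second follows from the first by rescaling $t'\to t'Z/Y$. Here $L=\ln Z+\ln C-\ln X-\ln Y$, every argument carries $+i0$, and
$$H(L)=\int_0^\infty\! dt\,\frac{(1+t)^\eta}{t+e^{-L}}=-\frac1\eta\,{}_2F_1(1,-\eta;1-\eta;1-e^{-L})=-\frac1\eta+\sum_{n\ge0}\eta^n\mathcal L_{n+1}(L).\tag{6}$$
For real $L$ one has $\mathcal L_n={\rm Li}_n(1-e^{-L})$. The integrals (5) are analytic while all coefficients lie in the upper half plane. This fixes the continuation to $|{\rm Im}\,L|\le2\pi$ as
$$\mathcal L_1=L,\qquad \mathcal L_{n+1}(L)=\int_0^L\frac{dl\;\mathcal L_n(l)}{e^l-1},$$
with a straight integration path.

The pairs involving only one W boson give
$$\begin{aligned}
\tfrac12G_{\rm mm}&=-e^{i\pi\eta}\int_0^{\tau_j}\!dt\int_0^t\!dt'\,(t-t')^{2\eta-2}=\frac{e^{\eta\ell_j}}{2\eta(1-2\eta)},\\
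G_{\rm mf}=G_{\rm im}&=\frac{e^{i\pi\eta}}{2\eta}\int_0^{\tau_j}\!dt\,t^{2\eta-1}=\frac{e^{\eta\ell_j}}{4\eta^2},\qquad
G_{\rm if}=\frac{e^{\eta\ell_j}}{2\eta}H(\ln r_{if}).
\end{aligned}\tag{7}$$
The (im) terms cancel because $\sum_iQ_i=0$.

For the two W segments, homogeneity implies $\partial_t(tZ^{\eta-1})+\partial_{t'}(t'Z^{\eta-1})=2\eta Z^{\eta-1}$ for $Z=Z(t,t')$. Only boundary terms remain:
$$G_{\rm mm'}=\frac{v_1\cdot v_2}{2\eta}\sum_j\tau_j^{2\eta}\int_0^{y_j}\!dt\,Z(1,t)^{\eta-1}.\tag{8}$$

For the ray $f$ and segment 2 we use the first formula in (5). For two rays we use the second, with $X=-2k_f\cdot(x_1-x_2)$, $Y=2k_g\cdot(x_1-x_2)$ and $C=2k_f\cdot k_g$. The results are
$$G_{\rm mf'}=\frac{\tau_1^{2\eta}}{2\eta}\int_0^{y}\!dt\,\frac{Z(1,t)^\eta}{u_f-t-i0},\qquad G_{\rm ff'}=-\frac{Z^\eta}{2\eta}H(L_{fg}),\tag{9}$$
where from now on $Z=Z(\tau_1,\tau_2)$, and
$$L_{fg}=\ln r_{fg}+\ln Z-\ln(\tau_2-u_f\tau_1+i0)-\ln(\tau_1-u_g\tau_2+i0).$$
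The branch point $L_{fg}=-2\pi i$ is never reached. Indeed,
$$Z\,(1-e^{-L_{fg}})=\tau_1^2B_{fg}(y),\qquad B_{fg}(y)=Z(1,y)-\frac{(y-u_f)(1-u_gy)}{r_{fg}},\tag{10}$$
is the squared length of the part of $x_1-x_2$ orthogonal to $k_f$ and $k_g$, and hence positive.

We now decompose $1/Z(1,t)$ in (8) into partial fractions and add all terms with their charges. Exactly in $\eta$,
$$F(\eta)=\frac1{2\eta}\Big\{\sum_je^{\eta\ell_j}\big[V_j+U_j(y_j)\big]+Z^\eta\sum_{f,g}w_fw_gH(L_{fg})\Big\},\tag{11}$$
where, with $\xi_-=\xi-i0$ and $\xi_+=1/\xi+i0$,
$$\begin{aligned}
V_1&=\frac1{2\eta}+\frac1{1-2\eta}+\sum_{i,f}Q_iQ_fH(\ln r_{if}),\qquad U_1(y)=\int_0^y\!dt\,h_1(t)\,e^{\eta\lambda(t)},\\
h_1(t)&=\sum_f\frac{w_f}{t-u_f+i0}-\frac c2\Big(\frac1{t-\xi_-}-\frac1{t-\xi_+}\Big),\qquad \lambda(t)=\sum_\pm\ln\Big(1-\frac t{\xi_\pm}\Big).
\end{aligned}\tag{12}$$

The double poles in (11) cancel, so that $F=\sum_{n\ge-1}\eta^nF_n$. The coefficients are
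$$2F_n=\frac{\frac12(\ell_1^{n+2}+\ell_2^{n+2})-\ln^{n+2}Z}{(n+2)!}+\sum_{m=0}^{n+1}\frac{\sum_j\ell_j^{\,n+1-m}\,T_{j,m}+\ln^{n+1-m}\!Z\,\sum_{f,g}w_fw_g\mathcal L_{m+1}(L_{fg})}{(n+1-m)!},\tag{13}$$
$$T_{1,m}=2^m+\sum_{i,f}Q_iQ_f\,{\rm Li}_{m+1}\Big(1-\frac1{r_{if}}\Big)+\frac1{m!}\int_0^{y}\!dt\,h_1(t)\lambda(t)^m .$$
The last integral consists of multiple polylogarithms of weight $m+1$, with letters $u_f$ and $\xi_\pm$. Thus $F_0$ requires only dilogarithms, and $F_1$ functions of weight three.

*The pole* $F_{-1}\equiv A/2$ provides a first check. It must convert the IR singularities of the on-shell amplitudes into those of the four-fermion amplitude, so it cannot depend on the lifetimes. The terms proportional to $c$ in $T_{1,0}+T_{2,0}$ add up to $c(\ln\xi+i\pi)$. The pole of $h_1$ at $u_f$ gives $w_f[\ln(\tau_2-u_f\tau_1+i0)-\ln(u_f\tau_1)-i\pi]$. All $\tau_j$ dependence then cancels against $\ell_j$ and $L_{fg}$, leaving
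$$A=2+c\ln\xi+i\pi(c-1)+I_1+I_2+\sum_{f,g}w_fw_g\ln\frac{2k_f\cdot k_g}{M^2},\qquad I_1=\sum_{i,f}Q_iQ_f\ln r_{if}.\tag{14}$$

*Fermion loops* enter at two loops through $b=\frac13\sum N_cQ^2$, summed over the massless fermions. The one-loop vacuum polarization gives $d_1=-(\alpha_0/\pi)(4\pi)^\epsilon\,b\,\Gamma(\epsilon)\hat\Pi$, with
$$\hat\Pi=\frac{6\,\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}=1+\frac53\epsilon+\Big(\frac{28}9-\zeta_2\Big)\epsilon^2+\dots$$
The $\overline{\rm MS}$ coupling $a=\alpha(\mu)/\pi$ is defined by $(\alpha_0/\pi)(4\pi e^{-\gamma_E})^\epsilon=\mu^{2\epsilon}a(1+ab/\epsilon+\dots)$. With $\bar\mu=\mu e^{\gamma_E}/2$ and $\hat F(\eta)=e^{-\gamma_E\eta}\,\Gamma(1-\eta)\,\bar\mu^{2\eta}F(\eta)$, Eq. (3) becomes
$$E=a\hat F(\epsilon)+\frac{a^2b}{\epsilon}\big[\hat F(\epsilon)-\hat\Pi\,\hat F(2\epsilon)\big]+\mathcal O(a^3).\tag{15}$$
Its divergent and finite parts are
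$$E_{\rm div}=A\Big[\frac a{2\epsilon}+a^2b\Big(\frac1{4\epsilon^2}-\frac5{12\epsilon}\Big)\Big],\qquad E_{\rm fin}=aF_0-a^2b\Big(F_1+\frac53F_0+\frac79A\Big),\tag{16}$$
with the $F_n$ evaluated at $(\bar\mu\tau_1,\bar\mu\tau_2)$. Since $E_{\rm div}$ is constant, it comes out of the integral (2), and $S=e^{E_{\rm div}}S_{\rm fin}$. The corresponding anomalous dimension is $aA(1-\frac53ab)$, whose fermionic factor agrees with the known two-loop IR structure [16].

*One lifetime integral* can be done exactly, because $F$ is homogeneous of degree $2\eta$. Under $\tau_j\to\sigma\tau_j$,
$$F_0\to F_0+A\ln\sigma,\qquad F_1\to F_1+2F_0\ln\sigma+A\ln^2\sigma.\tag{17}$$
We put $(\tau_1,\tau_2)=\sigma(x,1-x)$ and $K_x=xK_1+(1-x)K_2$, and use $\int_0^\infty d\sigma\,\sigma^{1+\nu}e^{i\sigma\kappa}=\Gamma(2+\nu)(-i\kappa)^{-2-\nu}$. The photonic corrections to all orders are then
$$\boxed{S^{\rm phot}_{\rm fin}=\Gamma(2+aA)\int_0^1\!dx\,\frac{K_1K_2}{K_x^2}\Big(\frac{ie^{\gamma_E}\mu M}{K_x}\Big)^{aA}e^{aF_0(x,1-x)}.}\tag{18}$$

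To include the fermion loops, we note that $\ln\bar\mu\sigma$ has mean $\Lambda_x=1+\ln(i\mu M/K_x)$ and variance $\zeta_2-1$ in the $\sigma$ integral. Let $F_n=F_n(x,1-x)$ and $D_x=F_0+A\Lambda_x$. The complete result through two loops is
$$\boxed{\begin{aligned}S_{\rm fin}=1+\int_0^1\!dx\,\frac{K_1K_2}{K_x^2}\Big\{&aD_x+\frac{a^2}2\big[D_x^2+(\zeta_2-1)A^2\big]\\&-a^2b\Big[F_1+2\Lambda_xF_0+\Big(\Lambda_x^2+\zeta_2-\frac29\Big)A+\frac53D_x\Big]\Big\}.\end{aligned}}\tag{19}$$
The one-loop term is the weighted mean of $D_x$, whereas the photonic two-loop term is governed by the mean of $D_x^2$. This structure replaces the iteration found for one resonance.

Every order converges, since ${\rm Im}\,K_x=M\Gamma_W$ and the $F_n$ have at most logarithmic singularities. Moreover, $F_0$ is bounded away from $x=0,1$. At $Z=0$ the integrals (8) and (9) stay finite, and at $y=u_f$ the logarithm in $U_1$ cancels against $H(L)=L+\mathcal O(1)$, and likewise at $y=1/u_g$. For $\tau_j\to0$, the limits $h_j\simeq1/t$ and $\lambda\simeq2\ln t$ show that the squared logarithms in $F_0$ cancel. The end-point behaviour in (18) is thus a power with an exponent of $\mathcal O(a)$, so the summed integral also converges for small $a$.

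As a further check we consider a single resonance. Only (7) contributes, now including the (im) terms. The $\tau$ integral turns $e^{N\epsilon\ell}$ into $\Gamma(1+2N\epsilon)(-\kappa)^{-2N\epsilon}$. For $N=1$ this reproduces Eq. (15) of Ref. [11] to all orders in $\epsilon$. For $N=2$ it gives the factor $\Gamma(1+4\epsilon)/[2\Gamma(1+2\epsilon)^2]$ that multiplies the squared one-loop term in their Eq. (20).

## 3 Results for the W line shape

We now sum over soft photons and soft fermion pairs at fixed $P_1^2$ and $P_2^2$. As in Ref. [5], the invariant masses are built from the decay fermions alone, and soft momenta are retained only in the resonant propagators.

Let $J$ and $J'$ be the currents in the amplitude and its conjugate, with lifetimes $\tau_j$ and $\tau_j'$, and let $\Delta J=J-J'$. We write (3) as a bilinear form, $E=\frac12(J,J)$. Its part in which the first argument is at the later time is denoted by $(\,,)_>$. The correlator across the cut equals the time-ordered one if the point on $J'$ is the later one, and its complex conjugate otherwise. The sum over soft states therefore gives the influence functional [14]
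$$\exp\Big\{\tfrac12{\rm Re}\,(\Delta J,\Delta J)+i\,{\rm Im}\,(\Delta J,J+J')_>\Big\}.\tag{20}$$
Like (3), it is exact for photons and holds through $\mathcal O(\alpha^3)$ with light fermions.

To isolate the factorizable part, we write $J=J_0+J_1+J_2$. Here $J_j$ is the current of an on-shell decay at $x_j$, with the W line extended to the infinite past. The remainder $J_0$ consists of the $e^\pm$ rays minus these two extensions, and is independent of the lifetimes.

The terms in (20) that contain only $J_j$ and $J_j'$ depend on $\tau_j-\tau_j'$ alone. Their exponential is $\int d\omega\,\rho_j(\omega)e^{i\omega(\tau_j-\tau_j')}$, where $\rho_j$ is the spectrum of the soft energy radiated in an on-shell decay. Hence
$$\frac{d\sigma}{dP_1^2\,dP_2^2}\propto\int d\omega_1d\omega_2\,\rho_1(\omega_1)\rho_2(\omega_2)\,N(P_1^2+2M\omega_1,P_2^2+2M\omega_2).\tag{21}$$
The $\rho_j$ belong to the factorizable corrections and contain the final-state mass singularities. The remaining terms involve $E$ and the real phases
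$$\varphi_1(\tau_1,\tau_2)=2\,{\rm Im}\,(J_1,J_0+J_2)_>\tag{22}$$
and $\varphi_2$. They give the *non-factorizable line shape*
$$\begin{aligned}
N&=\int_0^\infty\! d^2\tau\,d^2\tau'\,\exp\Big\{i\sum_j(\kappa_j\tau_j-\kappa_j^*\tau_j')+\Omega\Big\},\\
\Omega&={\rm Re}\big[E(\tau_1,\tau_2)+E(\tau_1',\tau_2')-E(\tau_1,\tau_2')-E(\tau_1',\tau_2)\big]\\
&\quad+\frac i2\Big[\varphi_1(\tau_1,\tau_2)+\varphi_1(\tau_1,\tau_2')-\varphi_1(\tau_1',\tau_2)-\varphi_1(\tau_1',\tau_2')+(1\leftrightarrow2)\Big].
\end{aligned}\tag{23}$$
The constant $E_{\rm div}$ drops out, as does every part of $\varphi_1$ that is independent of $\tau_1$.

*The phase* $\varphi_1$ is given by (3) with $F$ replaced by a function $\Phi(\eta)$. This function is twice the imaginary part of the line integrals, restricted to the region where the point on $J_1$ is later. We call this part retarded. Imaginary parts arise only from causal separations, so $\Phi$ can be read off from Section 2 in three steps.

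1. The source $J_0+J_2$ contains the $e^\pm$ rays and minus the extension of $W_1$, all at negative times. Paired with segment 1 and the rays $f$, this negative extension gives
$$e^{i\pi\eta}\int_0^{\tau_1}\!dt\int_0^\infty\!dt'\,(t+t')^{2\eta-2}-\frac{e^{i\pi\eta}}{2\eta}\int_{\tau_1}^\infty\!dt\,t^{2\eta-1}=\tfrac12G_{\rm mm}+G_{\rm mf}.$$
Together with (if), this is the $V_1$ term of (11), and it is entirely retarded.

2. In $e^{\eta\ell_1}U_1$, imaginary parts come from $t<\xi$, from the poles $t=u_f$, and from $t>1/\xi$. The point $t\tau_1v_2$ can causally precede a point of the ray $f$ only if $t\le u_f$, and follow one only if $t>1/\xi$. The first two contributions are therefore retarded and the third is not. In $U_2$ the roles are reversed. The same assignment holds for (8), since the homogeneity argument applies to each timelike wedge separately.

3. In (ff′), a retarded region requires $X<0$, i.e. $y<u_f$, and the opposite ordering requires $Y<0$. For $y<\xi$ we have $Y>0$ and $L_{fg}$ is real, so the whole imaginary part, which stems from $Z^\eta$, is retarded. For $\xi<y<u_f$ and $Y>0$ we have ${\rm Im}\,L=-\pi$, and the pole in (6) gives ${\rm Im}\,H=-\pi(1-e^{-L})^\eta$. If also $Y<0$, then ${\rm Im}\,L=-2\pi$ and ${\rm Im}\,H$ doubles. In that case the symmetry $tX\leftrightarrow t'Y$ of (5) exchanges the two orderings, so exactly half is retarded.

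Using (10) and $B_{fg}(u_f)=Z(1,u_f)$, we obtain for $y>\xi$
$$\Phi=\tau_1^{2\eta}\Big\{\frac{\sin\pi\eta}{\eta}\big[V_1+U_1(\xi)\big]-\frac\pi\eta\sum_{f,g}w_fw_g\,B_{fg}\big(\min(y,u_f)\big)^\eta\Big\},\tag{24}$$
and for $y<\xi$
$$\Phi=\frac{\sin\pi\eta}{\eta}\Big\{\tau_1^{2\eta}\big[V_1+U_1(y)\big]+\tau_2^{2\eta}\big[U_2(1/y)-U_2(1/\xi)\big]+|Z|^\eta\sum_{f,g}w_fw_gH(L_{fg})\Big\}.\tag{25}$$
The end points $\xi$ and $1/\xi$ produce poles. Up to $\mathcal O(\eta)$,
$$\begin{aligned}
U_1(\xi)&=\frac c{2\eta}+c\ln(1-\xi^2)+\sum_fw_f\ln\Big(1-\frac\xi{u_f}\Big),\\
U_2(1/y)-U_2(1/\xi)&=\frac c{2\eta}+\frac c2\ln\frac{(1-\xi^2)^2(1-y/\xi)}{\xi^2(1-y\xi)}+\sum_gw_g\ln\frac{1/y-u_g}{1/\xi-u_g}.
\end{aligned}$$
In both regions $\Phi=\pi(c-1)/(2\eta)+\Phi_0+\eta\Phi_1+\dots$. The pole is constant, so $N$ is finite. The steps leading to (16) now give, up to a constant,
$$\varphi_1=a\Phi_0-a^2b\Big(\Phi_1+\frac53\Phi_0\Big)+\mathcal O(a^3),\tag{26}$$
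again with arguments $\bar\mu\tau_j$. For photons the first term is exact. Expanding (24) and (25) and dropping a common function of $\tau_2$, we find $a\Phi_0=\alpha\psi(y)$ with the elementary function
$$\boxed{\psi(y)=-\frac{(1-\beta)^2}{2\beta}\ln\max(y,\xi)-\sum_{f,g}w_fw_g\ln B_{fg}(\hat y_f),}\tag{27}$$
where $\hat y_f$ is the point of the interval $[\xi,u_f]$ closest to $y$.

This can be checked in four dimensions, where $\varphi_1$ is the eikonal phase of $W_1$ and its decay products in a Liénard–Wiechert potential. Outside the future cone of $x_2$, the potential is proportional to $v_2^\mu/\sqrt{(v_2\cdot x)^2-x^2}$. Inside, it is proportional to $\partial^\mu\sum_gw_g\ln[k_g\cdot(x-x_2)]$. Take $\xi<y<u_f$, and omit constants and the factor $\alpha$. The W segment contributes $c\ln\tau_1$. The ray $f$, with weight $w_f$, contributes $\ln[\tau_1/(u_f\tau_1-\tau_2)]$ before it enters the cone and $-\sum_gw_g\ln[\tau_1^2B_{fg}/(u_f\tau_1-\tau_2)]$ afterwards. The sum agrees with (27).

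*The single invariant-mass distribution* follows by integrating over $P_2^2$, which sets $\tau_2'=\tau_2$. The real part of $\Omega$ then vanishes, and the Breit–Wigner factor $1/|\kappa_1|^2$ is replaced by
$$\boxed{N_1=\Gamma_W\int_0^\infty\!d\tau_2\,e^{-\Gamma_W\tau_2}\,\Big|\int_0^\infty\!d\tau_1\,e^{i\kappa_1\tau_1+i\varphi_1(\tau_1,\tau_2)}\Big|^2 .}\tag{28}$$
This expression is positive. By Plancherel's theorem its integral over $P_1^2$ does not depend on $\varphi_1$, which is the inclusive cancellation of Ref. [9].

For a stable $W_2$ one has $y\to\infty$, and the photonic phase is $\nu\ln\tau_1$ with $\nu=\alpha(1-\beta)^2/(2\beta)$. Any phase of this form multiplies the Breit–Wigner distribution by
$$\frac{\pi\nu}{\sinh\pi\nu}\,e^{-2\nu\theta_1},\qquad \theta_j=\arctan\frac{P_j^2-M^2}{M\Gamma_W}.$$
This reproduces Eq. (13) of Ref. [4]. Equations (27) and (28) extend it to an unstable partner, with the full dependence on the decay angles.

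Complex conjugation inside the modulus in (28) shows that the photonic $N_1$ is invariant if $P_1^2-M^2$ and $\alpha$ change sign together, at fixed $\Gamma_W$. The displacement of its maximum is therefore odd in $\alpha$. In particular, *two-photon effects do not shift the peak of $N_1$*: the first photonic correction to the one-loop shift is of order $\alpha^3\Gamma_W$. This statement refers to the line shape before the convolution with $\rho_1$.

*Initial–final interference* enters only through the $V_j$. These terms depend on one lifetime each and cancel in ${\rm Re}\,\Omega$. They are also absent from (27). The photonic $N$ is thus independent of the beam directions to all orders, as was known at one loop [4,9].

Light fermions spoil this cancellation. By (24) and (25), $\Phi_1$ contains the term $2\pi I_1\ln\tau_1$, and its other beam-dependent terms are constant. Equation (26) then gives a phase $\nu\ln\tau_1$ with $\nu=-2\pi a^2bI_1$, and likewise for $W_2$. The complete beam-dependent correction at second order is therefore
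$$\boxed{\frac{\delta N}{N}\bigg|_{\rm beam}=\frac{4\alpha^2}{3\pi}\Big(\sum N_cQ^2\Big)\sum_{j=1,2}I_j\arctan\frac{P_j^2-M^2}{M\Gamma_W},}\tag{29}$$
with $I_j$ from (14). The physical reason is that the free retarded propagator is supported on the light cone, so the decay products never feel the field of the annihilated beams. Vacuum polarization gives the propagator a tail inside the cone. Counting $e,\mu,u,d,s$ as massless, the prefactor in (29) is about $0.9\times10^{-4}$. A precise value would require the effects of fermion masses near $\Gamma_W$ and of hadronic vacuum polarization, which we have not evaluated.

In summary, the non-factorizable corrections to W-pair production exponentiate at fixed W lifetimes, and the exponent can be calculated in closed form. This determines the non-factorizable part of the two-loop amplitude in DPA, and the photonic corrections to the amplitude and the line shape to all orders.
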